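# Super Tannakian hulls via Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Sullivan proved that every pseudo-Tannakian category has a universal faithful tensor functor to a super Tannakian category. We give a short proof that uses no representation theory and no algebraic geometry. The key is a form of Cramer's rule: a shortest linear relation among permutations shows that every morphism $f$ satisfies $fgf=f$ up to a nonzero denominator. The proof works in every characteristic.

## 1. Introduction

### 1.1. The theorem

A *tensor category* is a preadditive symmetric monoidal category with biadditive tensor product. Direct sums are not assumed to exist. A *tensor functor* is an additive strong symmetric monoidal functor. A tensor category is *rigid* if all its objects are dualisable. It is *integral* if $\mathrm{id}_{\mathbf 1}\neq0$ and tensor products of nonzero morphisms are nonzero. Given a subring $k\subset\operatorname{End}(\mathbf 1)$, an object $X$ is *Schur-finite over $k$* if, for some $n$, a nonzero element of $k[S_n]$ acts as zero on $X^{\otimes n}$.

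Following [OS, Definition 10.2], a tensor category is *pseudo-Tannakian* if it is essentially small, rigid and integral, $\mathbb Z\subset\operatorname{End}(\mathbf 1)$, and every object is Schur-finite over $\mathbb Z$. It is *super Tannakian* if it is also abelian. A *super Tannakian hull* of $\mathcal C$ is a faithful tensor functor $\mathcal C\to\mathcal H$, with $\mathcal H$ super Tannakian, such that restriction

$$\operatorname{Faith}^\otimes(\mathcal H,\mathcal D)\longrightarrow\operatorname{Faith}^\otimes(\mathcal C,\mathcal D)\tag{1}$$

is an equivalence for every super Tannakian $\mathcal D$. Here $\operatorname{Faith}^\otimes$ is the groupoid of faithful tensor functors and tensor isomorphisms.

O'Sullivan's construction of the hull is as follows. Let $\widehat{\mathcal C}\supset\mathcal C$ be the tensor category of additive functors $\mathcal C^{\rm op}\to\mathrm{Ab}$. Call a nonzero morphism $u:U\to\mathbf 1$ of $\mathcal C$ a *denominator*. Call $M\in\widehat{\mathcal C}$ *torsion* if for every $b:X\to M$ with $X\in\mathcal C$ there is a denominator $u$ with $u\otimes b=0$. Let

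$$P:\widehat{\mathcal C}\longrightarrow\widetilde{\mathcal C}=\widehat{\mathcal C}/(\text{torsion objects})$$

be the Serre quotient, with the induced tensor product. We show in §3 that both exist. Let $\mathcal H\subset\widetilde{\mathcal C}$ be the full subcategory of dualisable objects.

**Theorem.** *Let $\mathcal C$ be an essentially small, rigid, integral tensor category whose objects are Schur-finite over a subring $k\subset\operatorname{End}(\mathbf 1)$.*

**(a)** *The tensor functor $P:\mathcal C\to\mathcal H$ is faithful. The category $\mathcal H$ is essentially small, abelian, rigid and integral. Its unit is simple, and its objects are Schur-finite over $k$.*

**(b)** *Let $\mathcal D$ be any essentially small, abelian, rigid, integral tensor category. Then (1) is an equivalence, and a tensor functor $\mathcal H\to\mathcal D$ is faithful if and only if it is exact.*

Taking $k=\mathbb Z$ gives the main theorem of [OS].

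**Corollary** ([OS, Theorem 10.10]). *If $\mathcal C$ is pseudo-Tannakian, then $\mathcal C\to\mathcal H$ is a super Tannakian hull.*

The introduction of [OS] uses a second definition of "pseudo-Tannakian": essentially small and rigid, with a faithful tensor functor $\omega$ to super vector spaces over a field of characteristic $0$. The Corollary follows for that definition too. Such a category is integral. It is Schur-finite over $\mathbb Z$, because $S_n$ acts on $(\omega X)^{\otimes n}$ by integer matrices of size $d^n$, where $d$ is the total dimension of $\omega X$, and $n!>d^{2n}$ for large $n$. So the Theorem applies, and by (b) the functor $\omega$ extends to a faithful tensor functor on $\mathcal H$.

### 1.2. Previous work, and what is new

To our knowledge, the only previous proof of the Corollary in full generality is O'Sullivan's. It has four main stages:

1. It develops the representation theory of $\mathrm{GL}_{m|n}$ and classifies tensor ideals in free rigid categories [OS, §§4–5].
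2. It identifies $\widetilde{\mathcal C}$ with equivariant sheaves modulo torsion on an affine superscheme [OS, §§6–8].
3. It constructs quotients of supergroups and generic orbits, and passes to a limit to obtain a transitive super groupoid [OS, §9].
4. It deduces the theorem from the description of $\widetilde{\mathcal C}$ by that groupoid [OS, §10].

Coulembier [C2, Corollary 6.1.2] treats by another method the case where there is a faithful tensor functor to ordinary vector spaces over an algebraically closed base field of characteristic $0$. Kahn [K, Theorem 7.8] builds on O'Sullivan's theorem to remove the Schur-finiteness assumption on the target. Coulembier, Etingof and Ostrik [CEO, §2.2] apply O'Sullivan's results to tensor ideals in characteristic $0$.

The new ingredient here is Lemma 1. It replaces all of the representation theory and supergeometry, and it removes the restriction on the characteristic. The Theorem appears to be new in positive characteristic. We use no result of [OS], no existence criterion for abelian envelopes, and no theorem on fibre functors such as Deligne's [D2]. The groupoid description [OS, Theorem 10.3] is bypassed, and we do not reprove it.

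Several ideas come from earlier work. The construction of $\mathcal H$ is O'Sullivan's. Splitting morphisms by tensoring is a basic device in the theory of abelian envelopes [BEO, C1, CEOP], and the role of exact Kan extensions is developed in [C2]. Linear relations among permutations are exploited for a different purpose in [EP].

### 1.3. Conventions and standard facts

We suppress associativity and unit constraints, and write $X$ for $\mathrm{id}_X$ in tensor products. For $u:U\to\mathbf 1$ and $f:M\to N$ we often use

$$u\otimes f=f\circ(u\otimes M)=(u\otimes N)\circ(U\otimes f).\tag{2}$$

If $N$ is dualisable, the *transpose* of $f$ is $f^\flat=\mathrm{ev}\circ(N^\vee\otimes f):N^\vee\otimes M\to\mathbf 1$. It is zero if and only if $f$ is. Tensoring with a dualisable object preserves limits and colimits, and tensor functors commute with duality.

We use three general constructions. "Cocontinuous" means preserving colimits.

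**Presheaves** [IK]. The category $\widehat{\mathcal C}$ is a Grothendieck category, and its tensor product (Day convolution) is cocontinuous in each variable. The Yoneda embedding is a tensor functor that preserves limits. The objects of $\mathcal C$ are finitely generated projective generators of $\widehat{\mathcal C}$. A tensor functor $T$ from $\mathcal C$ to a cocomplete tensor category with cocontinuous tensor product extends to a cocontinuous tensor functor $\widehat T$ on $\widehat{\mathcal C}$.

**Serre quotients** [G, Chapter III]. Let $\mathcal S$ be a Serre subcategory of a Grothendieck category $\mathcal A$, closed under direct sums. Then $\mathcal A/\mathcal S$ is a Grothendieck category with the same objects. The projection is exact and cocontinuous, and it kills exactly $\mathcal S$. It is the localisation at the morphisms with kernel and cokernel in $\mathcal S$. A morphism $M\to N$ in the quotient is represented by some $M'\to N/N'$ with $M/M'$ and $N'$ in $\mathcal S$. An exact functor killing $\mathcal S$ induces an exact functor on the quotient.

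**Ind-objects** [D1, §7; KS, §8.6]. An essentially small abelian rigid tensor category $\mathcal D$ has an exact, fully faithful tensor functor into a Grothendieck category $\operatorname{Ind}\mathcal D$ with cocontinuous tensor product.

From now on $\mathcal C$, $k$ and $\mathcal D$ are as in the Theorem. Note that $k$ is a domain, since $\mathcal C$ is integral.

## 2. Two lemmas on permutations

A permutation $\sigma$ acts on a tensor product by moving the factor in position $i$ to position $\sigma(i)$.

**Lemma 1 (Cramer's rule).** *For every $f:X\to Y$ in $\mathcal C$ there are a denominator $u:U\to\mathbf 1$ and a morphism $g:U\otimes Y\to X$ such that*

$$f\circ g\circ(U\otimes f)=u\otimes f.$$

*Proof.* Since $Y$ is Schur-finite, there is a least $n\geq0$ such that $a\circ f^{\otimes(n+1)}=0$ for some nonzero $a\in k[S_{n+1}]$. Multiplying $a$ on the left by a permutation, we may assume that the identity occurs in $a$. Write

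$$a=b+\sum_{\sigma(n+1)\neq n+1}a_\sigma\,\sigma,\qquad 0\neq b\in k[S_n].$$

Put $A=X^{\otimes n}$, $B=Y^{\otimes n}$ and $v=b\circ f^{\otimes n}:A\to B$. Then $v\neq0$ by minimality of $n$. (For $n=0$ this holds because $k\subset\operatorname{End}(\mathbf 1)$.)

Suppose that $\sigma(n+1)\neq n+1$, and let $i=\sigma^{-1}(n+1)\leq n$. In $f^{\otimes(n+1)}$, apply the copy of $f$ in position $n+1$ first and the copy in position $i$ last. By naturality of the symmetry, the latter copy moves past $\sigma$ into position $n+1$. Hence

$$\sigma\circ f^{\otimes(n+1)}=(B\otimes f)\circ h_\sigma\circ(A\otimes f)$$

for some $h_\sigma:A\otimes Y\to B\otimes X$. With $h=-\sum a_\sigma h_\sigma$, the relation $a\circ f^{\otimes(n+1)}=0$ becomes

$$v\otimes f=(B\otimes f)\circ h\circ(A\otimes f).$$

Tensor this on the left with $B^\vee$ and compose with $\mathrm{ev}\otimes Y$. The result is the required identity, with

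$$U=B^\vee\otimes A,\qquad u=v^\flat\neq0,\qquad g=(\mathrm{ev}\otimes X)\circ(B^\vee\otimes h).\qquad\square$$

For a matrix $f$ of rank $r$, we have $n=r$. One can take $a$ to be the antisymmetriser, and the entries of $u$ are then the $r\times r$ minors of $f$. This explains the name.

The next lemma is needed only because $\mathcal C$ may lack direct sums. In characteristic $0$ it is standard [D2, §1]. The proof below, valid in all characteristics, is Latyshev's counting argument from the theory of polynomial identities [L].

**Lemma 2.** *If $X_1,X_2\in\widehat{\mathcal C}$ are Schur-finite over $k$, then so is $Z=X_1\oplus X_2$.*

*Proof.* Choose $d$ and $a_1,a_2\in k[S_d]$ such that $a_j$ kills $X_j^{\otimes d}$ and the identity occurs in $a_j$. Fix one of the $2^n$ summands $e:X_{c(1)}\otimes\dots\otimes X_{c(n)}\to Z^{\otimes n}$.

Suppose that the word $\sigma(1)\cdots\sigma(n)$ has a decreasing subsequence of length $2d$. Then it has one of length $d$ on whose positions $c$ takes a constant value $j$. Letting $a_j$ act on these positions, we have $\sigma a_je=0$. Rearranging a decreasing subsequence makes a word lexicographically smaller. So a nonzero scalar times $\sigma e$ is a linear combination of the $\tau e$ with $\tau$ lexicographically smaller than $\sigma$.

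The rank of $k[S_n]e$ is therefore at most the number of $\sigma$ with no decreasing subsequence of length $2d$. In such a word, label each letter by the length of the longest decreasing subsequence ending there. Letters with the same label increase, so $\sigma$ is determined by the labels of the positions and the labels of the values. Hence there are at most $(2d)^{2n}$ such $\sigma$.

Summing over $e$, the image of $k[S_n]$ in $\operatorname{End}(Z^{\otimes n})$ has rank at most $2^n(2d)^{2n}$. This is less than $n!$ for large $n$. $\square$

Adjoining finite direct sums to $\mathcal C$ thus preserves our hypotheses, integrality being checked on matrix entries. Up to equivalence it changes neither $\widehat{\mathcal C}$ nor $\operatorname{Faith}^\otimes(\mathcal C,\mathcal D)$. It does not change the torsion objects either: a new denominator has an old one as a component, and finitely many denominators may be replaced by their tensor product.

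**We therefore assume that $\mathcal C$ has finite direct sums.** Every $M\in\widehat{\mathcal C}$ is then the directed union of its *finitely generated* subobjects, that is, of the images of morphisms $X\to M$ with $X\in\mathcal C$.

## 3. Torsion and exactness

**Lemma 3.**

1. *The torsion objects form a Serre subcategory of $\widehat{\mathcal C}$ closed under direct sums.*
2. *An object of $\mathcal C$ has no nonzero torsion subobject.*
3. *For every denominator $u$ and every $M\in\widehat{\mathcal C}$, the cokernel of $u\otimes M$ is torsion.*

*Proof.* (1) Closure under subobjects is clear. Closure under quotients holds because the objects of $\mathcal C$ are projective. Suppose that $M'$ and $M/M'$ are torsion, and let $b:X\to M$ with $X\in\mathcal C$. For some denominator $u$, the morphism $u\otimes b$ lands in $M'$. Then $u'\otimes u\otimes b=0$ for some denominator $u'$, and $u'\otimes u$ is a denominator by integrality. Finally, a morphism from $X$ to a direct sum factors through a finite subsum.

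(2) A nonzero subobject of $Y\in\mathcal C$ contains the image of a nonzero $b:X\to Y$ in $\mathcal C$. By integrality, $u\otimes b\neq0$ for every denominator $u$.

(3) Let $q$ be the projection onto the cokernel. A morphism from $X\in\mathcal C$ to the cokernel has the form $qb$, and $u\otimes qb=q\circ(u\otimes M)\circ(U\otimes b)=0$. $\square$

So $\widetilde{\mathcal C}$ is a Grothendieck category. By Lemma 3(2), $P$ is faithful on $\mathcal C$. For the same reason, every morphism $PM\to PY$ with $Y\in\mathcal C$ is represented by some $M'\to Y$ with $M/M'$ torsion.

**Proposition 4.** *The following functors $F$ on $\widehat{\mathcal C}$ are exact and kill torsion objects:*

- (i) *$F=P(-\otimes N):\widehat{\mathcal C}\to\widetilde{\mathcal C}$, for any $N\in\widehat{\mathcal C}$;*
- (ii) *$F=\widehat T:\widehat{\mathcal C}\to\operatorname{Ind}\mathcal D$, for any faithful tensor functor $T:\mathcal C\to\mathcal D$.*

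*Proof.* In both cases $F$ is cocontinuous and has the form $Q(G(-)\otimes N)$, with $G:\widehat{\mathcal C}\to\mathcal A$ a tensor functor and $Q$ an exact functor on $\mathcal A$. In (i) take $G=\mathrm{id}$ and $Q=P$. In (ii) take $G=\widehat T$, $N=\mathbf 1$ and $Q=\mathrm{id}$. In both cases,

$$Q(Gu\otimes A)\text{ is an epimorphism for every denominator }u\text{ and every }A\in\mathcal A.\tag{3}$$

In (i) this is Lemma 3(3). In (ii) it suffices to show that $Tu$ is an epimorphism in $\mathcal D$. If $l\circ Tu=0$, then $Tu\otimes l=0$ by (2). Since $Tu\neq0$ and $\mathcal D$ is integral, $l=0$.

Let $M$ be torsion and let $b:X\to M$ with $X\in\mathcal C$. Then $b\circ(u\otimes X)=0$ for some denominator $u$. By (3), $F(u\otimes X)$ is an epimorphism, so $Fb=0$. As $M$ is a quotient of a direct sum of objects of $\mathcal C$, it follows that $FM=0$.

It remains to show that $F$ sends each inclusion $j:L\to M$ to a monomorphism.

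*Step 1: $M\in\mathcal C$ and $L$ is finitely generated.* Choose an epimorphism $q:X\to L$ with $X\in\mathcal C$, and apply Lemma 1 to $f=jq$:

$$jqg\circ(U\otimes j)\circ(U\otimes q)=j\circ(u\otimes L)\circ(U\otimes q).$$

Cancelling the monomorphism $j$ and the epimorphism $U\otimes q$ gives

$$qg\circ(U\otimes j)=u\otimes L.\tag{4}$$

Let $i:K\to GL\otimes N$ be the kernel of $Gj\otimes N$. Apply $G(-)\otimes N$ to (4) and precompose with $GU\otimes i$. The left side becomes zero, so

$$0=Gu\otimes i=i\circ(Gu\otimes K).$$

By (3), $Qi=0$. Since $Qi$ is the kernel of $Fj$, the morphism $Fj$ is a monomorphism.

*Step 2: $M$ is a direct sum of objects of $\mathcal C$.* Then $j$ is the filtered colimit of the inclusions $L'\subset Y$, where $Y$ is a finite subsum of $M$ and $L'\subset L\cap Y$ is finitely generated. By Step 1, $Fj$ is a filtered colimit of monomorphisms, hence a monomorphism.

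*Step 3: the general case.* Write $M=S/S_0$ and $L=S_1/S_0$, where $S_0\subset S_1\subset S$ and $S$ is a direct sum of objects of $\mathcal C$. By Step 2, $FS_0\subset FS_1\subset FS$. By right exactness, $Fj$ is the inclusion $FS_1/FS_0\subset FS/FS_0$. $\square$

By (i), the class of morphisms inverted by $P$ is stable under tensoring with any object. So the tensor structure descends to the localisation $\widetilde{\mathcal C}$, making $P$ a strict tensor functor. Any tensor functor inverting these morphisms descends as well. Again by (i), **the tensor product of $\widetilde{\mathcal C}$ is exact in each variable.**

## 4. Proof of part (a)

We have seen that $P$ is faithful on $\mathcal C$. We now write $X$ for $PX$ when $X\in\mathcal C$.

**$\mathcal H$ is abelian and rigid.** Let $f:M\to N$ be a morphism in $\mathcal H$. Form $E=\operatorname{coker}f$ and $K=\ker f^\vee$ in $\widetilde{\mathcal C}$. For $A,B\in\widetilde{\mathcal C}$, exactness of the tensor product gives

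$$\begin{aligned}\operatorname{Hom}(A\otimes E,B)&=\ker\big(\operatorname{Hom}(A\otimes N,B)\to\operatorname{Hom}(A\otimes M,B)\big)\\&\cong\ker\big(\operatorname{Hom}(A,B\otimes N^\vee)\to\operatorname{Hom}(A,B\otimes M^\vee)\big)\\&=\operatorname{Hom}(A,B\otimes K).\end{aligned}$$

This bijection is a restriction of the duality bijection for $N$. So it is natural, and it commutes with tensoring on the left by any object. The unit and counit of this adjunction are therefore obtained by tensoring with morphisms $\mathbf 1\to E\otimes K$ and $K\otimes E\to\mathbf 1$. The triangle identities say that $E$ and $K$ are dual to each other.

Applying this to $f$ and to $f^\vee$ shows that $\mathcal H$ is closed under cokernels and kernels. It is also closed under finite direct sums, tensor products and duals. Thus $\mathcal H$ is abelian and rigid, and its inclusion in $\widetilde{\mathcal C}$ is exact.

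**The unit is simple, and $\mathcal H$ is integral.** We have $\mathbf 1\neq0$ by faithfulness. A nonzero morphism $\phi:PM\to\mathbf 1$ is represented by a nonzero $h:M'\to\mathbf 1$. For some $b:U\to M'$ with $U\in\mathcal C$, the composite $hb$ is nonzero, hence a denominator. By Lemma 3(3), $P(hb)$ is an epimorphism, and so is $\phi$. Thus $\mathbf 1$ is simple in $\widetilde{\mathcal C}$.

If $f$ and $f'$ are nonzero morphisms of $\mathcal H$, their transposes are epimorphisms onto $\mathbf 1$. So $f^\flat\otimes f'^\flat$ is an epimorphism onto $\mathbf 1$. Up to reordering factors it is $(f\otimes f')^\flat$. Hence $f\otimes f'\neq0$.

**Lemma 5.** *Let $M\in\widehat{\mathcal C}$ with $PM\in\mathcal H$, and let $\phi:PM\to Y$ with $Y\in\mathcal C$. There is a morphism $p:X\to M$ in $\widehat{\mathcal C}$, with $X\in\mathcal C$, such that $Pp$ is an epimorphism and $\phi\circ Pp$ comes from $\mathcal C$.*

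*Proof.* Replacing $M$ by a subobject with torsion quotient, we may assume that $\phi$ comes from $\widehat{\mathcal C}$. The last condition then holds for every $p$.

Let $M_\alpha$ run over the finitely generated subobjects of $M$. Then $PM\otimes(PM)^\vee$ is the directed union of the $PM_\alpha\otimes(PM)^\vee$. Since $\widetilde{\mathcal C}$ is a Grothendieck category, their inverse images under the coevaluation have union $\mathbf 1$. As $\mathbf 1$ is simple, the coevaluation factors through some $PM_\alpha\otimes(PM)^\vee$. Equivalently, the identity of $PM$ factors through $PM_\alpha$. Take $p$ with image $M_\alpha$. $\square$

**$\mathcal H$ is essentially small and Schur-finite.** Lemma 5 with $\phi=0$ shows that every object $V$ of $\mathcal H$ is a quotient of an object $X$ of $\mathcal C$. By duality, $V$ also embeds in an object of $\mathcal C$. Applying Lemma 5 to this embedding gives:

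$$\text{every object of }\mathcal H\text{ is isomorphic to }\operatorname{im}(Pf)\text{ for some }f\text{ in }\mathcal C.\tag{5}$$

So $\mathcal H$ is essentially small. The epimorphism $X^{\otimes n}\to V^{\otimes n}$ is $S_n$-equivariant, so $V$ is Schur-finite over $k$. This proves (a). $\square$

## 5. Proof of part (b)

**Faithful is equivalent to exact.** Let $F:\mathcal H\to\mathcal D$ be a tensor functor. Suppose that $F$ is exact and $f\neq0$. Then $f^\flat$ is an epimorphism onto $\mathbf 1$, hence so is $F(f^\flat)=(Ff)^\flat$. Thus $Ff\neq0$.

Conversely, suppose that $F$ is faithful. By (a), Proposition 4(ii) applies with $\mathcal H$ in place of $\mathcal C$. So $F$ is the composite of the left exact Yoneda embedding with the exact functor $\widehat F$. Hence $F$ is left exact, and by duality it is also right exact.

**The functor (1) is essentially surjective.** Let $T:\mathcal C\to\mathcal D$ be a faithful tensor functor. By Proposition 4(ii), $\widehat T$ descends to an exact tensor functor $\widetilde{\mathcal C}\to\operatorname{Ind}\mathcal D$. This functor sends $\operatorname{im}(Pf)$ to $\operatorname{im}(Tf)$, which lies in $\mathcal D$. By (5), it restricts to a tensor functor $\mathcal H\to\mathcal D$ extending $T$. The restriction is exact, hence faithful.

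**The functor (1) is fully faithful.** Let $F,F':\mathcal H\to\mathcal D$ be faithful, hence exact, tensor functors. Let $\theta$ be a tensor isomorphism between their restrictions to $\mathcal C$. We must show that $\theta$ extends uniquely to $\mathcal H$.

First, $\theta$ is natural for every morphism $\phi:X\to Y$ of $\mathcal H$ with $X,Y\in\mathcal C$. Indeed, Lemma 5 gives an epimorphism $p:Z\to X$ in $\mathcal H$ such that $p$ and $\phi p$ both come from $\mathcal C$. Then

$$\theta_Y\circ F\phi\circ Fp=F'(\phi p)\circ\theta_Z=F'\phi\circ\theta_X\circ Fp,$$

and we may cancel the epimorphism $Fp$.

For each $V\in\mathcal H$, choose an exact sequence $X_1\to X\xrightarrow{p}V\to0$ with $X_1,X\in\mathcal C$. Then $\theta$ induces on cokernels an isomorphism $\eta_V:FV\to F'V$ with $\eta_V\circ Fp=F'p\circ\theta_X$. For every $\psi:V\to Y$ with $Y\in\mathcal C$ we have

$$F'\psi\circ\eta_V=\theta_Y\circ F\psi,\tag{6}$$

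because the two sides agree after precomposing with $Fp$.

Taking $\psi$ to be an identity shows that $\eta$ extends $\theta$. Any natural extension of $\theta$ satisfies (6), and $\psi$ can be chosen to be a monomorphism, so the extension is unique.

To check naturality, let $\alpha:W\to V$ be a morphism of $\mathcal H$ and let $\psi:V\to Y$ be a monomorphism with $Y\in\mathcal C$. By (6),

$$F'\psi\circ\eta_V\circ F\alpha=\theta_Y\circ F(\psi\alpha)=F'\psi\circ F'\alpha\circ\eta_W,$$

and we may cancel the monomorphism $F'\psi$.

Finally, let $p:X\to V$ and $p':X'\to V'$ be epimorphisms with $X,X'\in\mathcal C$. Since $\eta$ is natural and $\theta$ is monoidal, $\eta_{V\otimes V'}$ and $\eta_V\otimes\eta_{V'}$ agree after precomposing with the epimorphism $F(p\otimes p')$. So they are equal. Compatibility with the unit is inherited from $\theta$. Thus $\eta$ is a tensor isomorphism, and the Theorem is proved. $\square$

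**Remark.** O'Sullivan's description of morphisms as fractions also follows. By duality, it is enough to describe the morphisms $\phi:\mathbf 1\to Y$ of $\mathcal H$ with $Y\in\mathcal C$. By Lemma 5, $\phi u=h$ for some denominator $u$ and some $h:U\to Y$ in $\mathcal C$. Then $h\otimes u=\phi\circ(u\otimes u)=u\otimes h$.

Conversely, suppose that $h\otimes u=u\otimes h$ for a denominator $u$, and let $i$ be the kernel of $u$ in $\mathcal H$. Then $hi\otimes u=ui\otimes h=0$, so $hi=0$ by integrality. As $u$ is an epimorphism, $h=\phi u$ for a unique $\phi$. This $\phi$ is the fraction $h/u$.

## References

[BEO] D. Benson, P. Etingof, V. Ostrik, *New incompressible symmetric tensor categories in positive characteristic*, Duke Math. J. 172 (2023), 105–200.

[C1] K. Coulembier, *Monoidal abelian envelopes*, arXiv:2003.10105.

[C2] K. Coulembier, *Homological kernels of monoidal functors*, arXiv:2107.02374.

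[CEO] K. Coulembier, P. Etingof, V. Ostrik, *Tensor ideals of abelian type and quantum groups*, arXiv:2511.08859.

[CEOP] K. Coulembier, P. Etingof, V. Ostrik, B. Pauwels, *Monoidal abelian envelopes with a quotient property*, J. Reine Angew. Math. 794 (2023), 179–214.

[D1] P. Deligne, *Catégories tannakiennes*, in The Grothendieck Festschrift II, Birkhäuser, 1990, 111–195.

[D2] P. Deligne, *Catégories tensorielles*, Mosc. Math. J. 2 (2002), 227–248.

[EP] P. Etingof, D. Penneys, *Rigidity of non-negligible objects of moderate growth in semisimple braided categories*, preprint, 2024.

[G] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962), 323–448.

[IK] G. B. Im, G. M. Kelly, *A universal property of the convolution monoidal structure*, J. Pure Appl. Algebra 43 (1986), 75–88.

[K] B. Kahn, *Universal rigid abelian tensor categories and Schur finiteness*, arXiv:2203.03572.

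[KS] M. Kashiwara, P. Schapira, *Categories and Sheaves*, Springer, 2006.

[L] V. N. Latyshev, *On Regev's theorem on identities in a tensor product of PI-algebras*, Uspekhi Mat. Nauk 27 (1972), no. 4, 213–214.

[OS] P. O'Sullivan, *Super Tannakian hulls*, arXiv:2012.15703.
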